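\documentclass[reprint, prl, longbibliography]{revtex4-1}

\usepackage{amsthm, amssymb, amsmath, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{cl}{Counting Lemma}

\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Exponential Clustering in Long-Range Frustration-Free Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gosset and Huang proved that a frustration-free Hamiltonian of finite range with spectral gap $\epsilon$ has correlation length $\xi=O(1/\sqrt\epsilon)$. We remove the finite-range assumption. For few-body interactions falling off as $1/r^\alpha$ in $D$ dimensions, correlations decay exponentially with $\xi=O(1/\sqrt\epsilon)$ if $\alpha>D+4$, and with $\xi=O(\epsilon^{-2/(\alpha-D)})$ if $D+2<\alpha<D+4$. For every $\alpha>D$ they decay faster than any power, so the algebraic tails of generic gapped long-range systems are absent. On a chain the two thresholds move to $\alpha=4$ and $\alpha=2$. Explicit examples show that both of these are sharp, as is the threshold $\alpha=6$ in two dimensions. In place of the detectability lemma and Chebyshev polynomials, the proof uses an energy estimate on states with few excitations near an advancing front.
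\end{abstract}

\maketitle

A spectral gap limits the distance over which a ground state can be correlated. We ask how strong this limitation is when the interactions have power-law tails. Consider finite-dimensional particles on a finite set of sites with an arbitrary metric $d$, for instance a piece of a lattice, and let
\[
H=\sum_i H_i,\qquad H_i\ge0.
\]
The term $H_i$ acts on a set $Z_i$ of at most $k$ sites, with diameter $r_i$. The interactions have \textit{tail exponent} $a>0$ if, for every site $x$ and every $r\ge0$,
\begin{equation}\label{tail}
\sum_{i:\ x\in Z_i,\ r_i\ge r}\|H_i\|\le\min(1,r^{-a}).
\end{equation}
Two-body couplings of size $d(x,y)^{-\alpha}$ on $\mathbb Z^D$ with $\alpha>D$ satisfy Eq.~\eqref{tail} with $a=\alpha-D$, after a change of the energy unit. Bounded finite-range interactions can be made to satisfy it for any $a$.

Let $G$ be the ground space projector and $|\psi\rangle$ a normalized ground state. For operators $A,B$ supported on sets $X,Y$ at distance $R=d(X,Y)$, define
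\begin{equation}\label{cor}
\Cor(A,B)=|\langle\psi|AB|\psi\rangle-\langle\psi|AGB|\psi\rangle|.
\end{equation}
This is the connected correlation function when the ground state is unique. For finite-range interactions and spectral gap $\epsilon$, it decays as $e^{-R/\xi}$ with $\xi=O(1/\epsilon)$ \cite{Has04, NS06, HK06}.

Power-law interactions generally destroy exponential decay. Hastings and Koma obtained an algebraic bound with a gap-dependent exponent \cite{HK06}. Later work improved that exponent and, for two-body interactions with $\alpha>2D$, raised it to $\alpha$ \cite{Tran20, WH23}. A tail $R^{-\alpha}$ already appears in first-order perturbation theory, so no general bound can be better.

From now on $H$ is \textit{frustration-free}: its ground energy is zero, so every $H_i$ annihilates every ground state. For such Hamiltonians with finite range, Gosset and Huang \cite{GH16} proved the tight bound
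\begin{equation}\label{GH}
\xi=O(1/\sqrt\epsilon)
\end{equation}
by combining the detectability lemma \cite{AAVL11} with Chebyshev polynomials. Masaoka, Soejima, and Watanabe sharpened the constant and deduced the bound $z\ge2$ on the dynamical exponent of critical frustration-free systems \cite{MSW24}. Lemm and Lucia used the same method to bound finite-size gaps \cite{LL24}. All of these arguments rely on a circuit of local projectors with a strict causal cone, which long-range terms do not allow. Frustration-free models in which each individual term has a decaying tail have also been studied \cite{SPW25}; they are not few-body and fall outside our setting.

We show that exponential decay, and even Eq.~\eqref{GH}, survives power-law interactions.

\begin{theorem}\label{thm:main}
Let $H$ be frustration-free with tail exponent $a$ and spectral gap at least $\epsilon$, where $0<\epsilon\le1$. For every ground state and all $A,B$ with $R\ge1$,
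\begin{equation}\label{main}
\Cor(A,B)\le\|A\|\|B\|\exp\big(2+\sqrt{\epsilon|X|}-R/\xi\big),
\end{equation}
where
\begin{equation}\label{xi}
\xi=\begin{cases}
O(\epsilon^{-1/2}), & a>4,\\
O\big(\epsilon^{-1/2}\sqrt{\log(2/\epsilon)}\big), & a=4,\\
O(\epsilon^{-2/a}), & 2<a<4,\\
O(\epsilon^{-1}\log 2R), & a=2,\\
O(\epsilon^{-1}R^{1-a/2}), & 0<a<2.
\end{cases}
\end{equation}
If the sites form a chain and $X$ is an interval, Eq.~\eqref{main} also holds without the term $\sqrt{\epsilon|X|}$, with $\xi=O(\epsilon^{-1/2})$ for $a>3$ and $\xi=O(\epsilon^{-1/(a-1)})$ for $1<a<3$.
\end{theorem}

Here and below, hidden constants depend only on $k$ and $a$. In particular they do not depend on the geometry, the number of sites, the local dimension, or $|Y|$. For $a<2$ the bound is the stretched exponential $e^{-\Omega(\epsilon R^{a/2})}$.

The factor $e^{\sqrt{\epsilon|X|}}$ is bounded for local observables. It has no counterpart in Ref.~\cite{GH16}, but some dependence on $|X|$ is unavoidable here. Take two parallel ferromagnetic Ising chains of $\lceil R^a\rceil$ spins at distance $R$, joined by rungs of strength $R^{-a}$. The gap is constant, yet the operators that flip the two chains have correlation $1$ in the symmetric ground state.

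We point out three consequences. First, a gapped frustration-free system has no algebraic correlation tail for any $\alpha>D$. Thus a state with such a tail has no gapped frustration-free parent Hamiltonian obeying Eq.~\eqref{tail}. Second, if local observables at distance $R$ have correlation $R^{-O(1)}$, the gap is at most $R^{-\min(2,a/2)}$ up to logarithms. The bound of Ref.~\cite{MSW24} therefore extends to long-range systems as $z\ge\min(2,a/2)$.

Third, the theorem improves the dependence on connectivity at finite range. Suppose the range is $r$ and the norms of the terms at any site sum to at most $J\ge\epsilon$. Applying the theorem to $H/J$, with metric $d/r$ and $a=5$, gives
\[
\xi=O\big(r\sqrt{J/\epsilon}\big).
\]
The previous bound is $(c-1)\sqrt{1+g^2/\epsilon}$ steps of the interaction graph, where $g$ is the degree of that graph and $c$ its chromatic number \cite{MSW24}. This is at least of order $J^2/\sqrt\epsilon$ when $J$ mutually noncommuting projectors meet at a site. The factor $\sqrt J$ is optimal, as one sees by multiplying the $XXZ$ chain of Ref.~\cite{GH16} by $J$.

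Our proof tests the gap on a smoothly truncated vector, as in Agmon's approach to eigenfunction decay \cite{Agmon}. The truncation uses nested projectors, as in the martingale method \cite{Nac96}. The idea that a gap suppresses states with many excited sites appears in Ref.~\cite{KAAV17} and, for long-range systems, in Ref.~\cite{KK26}. The new ingredient is a family of projectors that restricts the position of the excitations and their number simultaneously.

\begin{proof}---For a set of sites $S$, let $\mathcal V_S$ be the space of vectors annihilated by every $H_i$ with $Z_i\cap S=\emptyset$. Terms with disjoint supports commute, so
\begin{equation}\label{grow}
H_i\mathcal V_S\subseteq\mathcal V_{S\cup Z_i}.
\end{equation}
Every $\mathcal V_S$ contains the ground space. Moreover $A^\dagger|\psi\rangle\in\mathcal V_X$, and the vector
\[
|f\rangle=(1-G)B|\psi\rangle
\]
lies in $\mathcal V_Y$. We must bound $\Cor(A,B)=|\langle\psi|A|f\rangle|$.

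The spaces $\mathcal V_S$ are not orthogonal to one another. The following energy bound nevertheless holds for arbitrary superpositions.

\begin{cl}
Let $K=\sum_{i\in I}H_i$, where all these terms are supported in a set $U$ and their norms sum to at most $\eta$ at each site. If $|\phi\rangle$ is a linear combination of vectors from spaces $\mathcal V_S$ with $|S\cap U|\le\nu$, then $\langle\phi|K|\phi\rangle\le k\eta\nu\|\phi\|^2$.
\end{cl}

To prove the lemma, assign to each nonzero term a set $E_i\subseteq[0,k\eta]$ of measure $\|H_i\|$, in such a way that overlapping terms receive disjoint sets. This can be done greedily, because the terms that overlap $H_i$, including itself, have total norm at most $k\eta$. Then
\[
K=\int_0^{k\eta}K_\tau\,d\tau,\qquad K_\tau=\sum_{i:\,\tau\in E_i}\frac{H_i}{\|H_i\|}.
\]
The summands of $K_\tau$ have disjoint supports and spectra in $[0,1]$. A vector in $\mathcal V_S$ is annihilated by all but at most $\nu$ of them, so it lies in the spectral subspace $K_\tau\le\nu$. That subspace is linear and hence contains $|\phi\rangle$. Integrating over $\tau$ proves the lemma.

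We next construct the nested projectors. Take $\xi\ge1$ to be the expression in Eq.~\eqref{xi} with a large constant. We may assume $\xi<R$, since otherwise Eq.~\eqref{main} is trivial. Define $n(u)=0$ for $u\le0$, and for $u>0$ let
\begin{equation}\label{profile}
n(u)=\begin{cases}
u^{a/2}\max(1,u/\xi), & a>2,\\
u^{1+a/2}/\xi, & a\le2.
\end{cases}
\end{equation}
This function is convex and satisfies $n(2u)\le2^{1+a/2}n(u)$. The solution $b$ of $n(b)=1$ lies in $[1,\xi]$.

Put $\rho(x)=d(x,X)$. Call a set $S$ \textit{admissible at $s$} if
\begin{equation}\label{adm}
|\{x\in S:\rho(x)\ge y\}|\le k\,n(s-y)\quad\text{for all real }y.
\end{equation}
Thus $S$ lies behind a front at $\rho=s$ and has few sites close to it. Let $Q_s$ project onto the span of the spaces $\mathcal V_S$ with $S$ admissible at $s$. These projectors increase with $s$ and satisfy $Q_sG=G$. Write
\[
|f_s\rangle=Q_s|f\rangle,\qquad p(s)=\|f_s\|^2.
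\]
The function $p$ is nondecreasing, and we will show that it grows exponentially up to $s=R$.

Let $y_i$ be the maximum of $\rho$ on $Z_i$, so that $y_i-r_i\le\rho\le y_i$ on $Z_i$. If $y_i-r_i\ge s$, then $Z_i$ misses every set admissible at $s$, and $H_iQ_s=0$. Otherwise we call $H_i$ \textit{active at $s$}. We also have
\begin{equation}\label{orth}
\begin{gathered}
\langle f_{s_2}|H_i|f_{s_1}\rangle=0\quad\text{whenever}\\
y_i<R\ \text{ and }\ n(s_2-y_i)\ge n(s_1-y_i)+1.
\end{gathered}
\end{equation}
Indeed, by convexity the last inequality remains true when $y_i$ is replaced by any $y\le y_i$. Hence adding $Z_i$ to a set admissible at $s_1$ gives a set admissible at $s_2$. By Eq.~\eqref{grow}, $H_i|f_{s_1}\rangle$ is then in the range of $Q_{s_2}$, and the matrix element equals $\langle f|H_i|f_{s_1}\rangle$. This vanishes because $y_i<R$ implies $Z_i\cap Y=\emptyset$.

Fix $s\le R$. To each term active at $s$ assign the smallest scale $v\in\{b,2b,4b,\ldots\}$ with $\max(r_i,s-y_i)\le2v$. Its support then lies in $\{\rho\ge s-4v\}$. Divide the terms of each scale into the following classes, each with two parameters $\eta$ and $\delta$:
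\[
\begin{array}{l|l|l|l}
\text{class} & \text{condition} & \eta & \delta\\ \hline
\text{long} & r_i>v & v^{-a} & 4v\\
\text{deep} & r_i\le v<s-y_i & 1 & v/n(v)\\
\text{front} & \max(r_i,s-y_i)\le v=b\ & 1 & 4v
\end{array}
\]
Every active term belongs to exactly one class, and deep classes occur only for $v<R$. By Eq.~\eqref{tail}, the norms of the terms in a class sum to at most $\eta$ at each site. We claim that each term satisfies, with the $\delta$ of its class,
\begin{equation}\label{band}
\langle f_{s'}|H_i|f_s\rangle=0\quad\text{if }s'\le R\text{ and }|s'-s|\ge\delta.
\end{equation}

Consider first a long or front term. If $s'\le s-4v$, it is not active at $s'$. If $s'\ge s+4v$, then $y_i<s+r_i\le s+2v$ gives $s'\ge\max(s,y_i)+2v$. Hence $y_i<R$, and convexity gives $n(s'-y_i)\ge n(s-y_i)+n(b)$, so Eq.~\eqref{orth} applies.

For a deep term we have $y_i<s\le R$. Put $u=s-y_i$, so that $u>v\ge\delta$ and $n(u)/u\ge n(v)/v=1/\delta$. Convexity gives $n(u+\delta)\ge n(u)+1$ and $n(u-\delta)\le n(u)-1$. Thus Eq.~\eqref{orth} applies in both directions, and Eq.~\eqref{band} is proved.

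Let $K$ be the sum of the terms in one class. Equation~\eqref{band} gives $\langle f_{s-\delta}|K|f_s\rangle=0$. The vector $|\Delta\rangle=|f_s\rangle-|f_{s-\delta}\rangle$ therefore satisfies
\[
\langle\Delta|K|\Delta\rangle=\langle f_s|K|f_s\rangle+\langle f_{s-\delta}|K|f_{s-\delta}\rangle\ge\langle f_s|K|f_s\rangle.
\]
It lies in the range of $Q_s$, and $\|\Delta\|^2=p(s)-p(s-\delta)$. A set admissible at $s$ has at most $k\,n(4v)$ sites in $\{\rho\ge s-4v\}$, and at most $k\,n(R)$ sites altogether. The counting lemma now yields
\begin{equation}\label{key}
\begin{gathered}
\langle f_s|K|f_s\rangle\le\kappa\,[p(s)-p(s-\delta)],\\
\kappa=k^2\eta\,n(\min(4v,R)).
\end{gathered}
\end{equation}
The right side involves only the weight \textit{behind} the front, however far ahead the terms of $K$ reach. This is why no algebraic tail appears.

We now use the gap. For $t\le R-\xi$, let
\[
|\phi\rangle=\frac1\xi\int_t^{t+\xi}|f_s\rangle\,ds.
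\]
Then $G|\phi\rangle=0$ and $Q_t|\phi\rangle=|f_t\rangle$, so $\langle\phi|H|\phi\rangle\ge\epsilon\,p(t)$. To bound this energy from above, expand $\langle\phi|H_i|\phi\rangle$ as a double integral. Wherever the integrand is nonzero, use
\[
2|\langle f_{s'}|H_i|f_s\rangle|\le\langle f_s|H_i|f_s\rangle+\langle f_{s'}|H_i|f_{s'}\rangle.
\]
The set where it is nonzero is symmetric in $s$ and $s'$. By Eq.~\eqref{band}, its section at fixed $s$ has measure at most $\min(2\delta,\xi)$, where $\delta$ belongs to the class of $H_i$ at $s$. Summing over $i$ at each $s$ and applying Eq.~\eqref{key}, we get
\[
\epsilon\,p(t)\le\sum_{\text{classes}}\frac{\kappa\min(2\delta,\xi)}{\xi^2}\int_t^{t+\xi}[p(s)-p(s-\delta)]\,ds.
\]
Since $p$ is nonnegative and nondecreasing, the integral is at most $\min(\delta,\xi)\,p(t+\xi)$. Hence
\begin{equation}\label{step}
\epsilon\,p(t)\le\Gamma\,p(t+\xi),\qquad\Gamma=2\sum_{\text{classes}}\kappa\min(1,\delta^2/\xi^2).
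\end{equation}

The table and the doubling property of $n$ give $\Gamma=O(\Sigma)$, where
\begin{equation}\label{Sigma}
\Sigma=\sum_{v<R}\left[\frac{v^2}{\xi^2\,n(v)}+\frac{n(v)}{v^a}\min\Big(1,\frac{v^2}{\xi^2}\Big)\right]
\end{equation}
and $v$ runs over $b,2b,4b,\ldots$. The first summand accounts for the deep classes and, at $v=b$, for the front class. The second accounts for the long classes. Those with $v\ge R$ contribute $O(n(R)R^{-a})$ in total, which is absorbed by the largest $v<R$.

The choice \eqref{profile} balances the two summands. For $a>2$ both equal $v^{-a/2}\min(v^2/\xi^2,v/\xi)$. For $a\le2$ both are at most $v^{1-a/2}/\xi$. In the five cases of Eq.~\eqref{xi}, $\Sigma$ is therefore bounded by a constant times
\[
\frac1{\xi^2},\qquad\frac{\log2\xi}{\xi^2},\qquad\frac1{\xi^{a/2}},\qquad\frac{\log2R}{\xi},\qquad\frac{R^{1-a/2}}{\xi},
\]
respectively. With a large enough constant in Eq.~\eqref{xi}, both $\Gamma$ and $\Sigma$ are at most $\epsilon/e^2$. Thus $p(t)\le e^{-2}p(t+\xi)$ for all $t\le R-\xi$.

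Finally, define $s_0$ by $n(s_0)=|X|$, so that $X$ is admissible at $s_0$. We have
\begin{equation}\label{s0}
\min(s_0,R)\le\xi\big(1+\sqrt{\epsilon|X|}\big).
\end{equation}
This is clear if the left side is at most $b$. Otherwise choose a scale with $v<\min(s_0,R)\le2v$, and note that $v^2/(\xi^2|X|)\le\Sigma\le\epsilon/4$. If $s_0\ge R$, Eq.~\eqref{s0} makes Eq.~\eqref{main} trivial. If $s_0<R$, iterating the bound on $p$ gives
\[
\Cor(A,B)\le\|A\|\sqrt{p(s_0)}\le\|A\|\|B\|\,e^{1-(R-s_0)/\xi},
\]
and Eq.~\eqref{main} follows from Eq.~\eqref{s0}.

On a chain the geometry does the counting for us. Let $Q_s$ project onto $\mathcal V_{\{\rho<s\}}$, take $b=1$, and restrict to $0<s\le R$. A term with $y_i<s$ now commutes with $Q_s$ and annihilates $|f\rangle$, so it annihilates $|f_s\rangle$. Only long and front terms with $s\le y_i<s+2v$ remain. They obey Eq.~\eqref{band}, since they are inactive at $s'\le s-4v$ and have $y_i<s'$ for $s'\ge s+4v$.

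Each of these terms contains one of the at most $6v$ sites with $s\le\rho<s+2v$. Hence $\|K\|\le6v\eta$, and Eq.~\eqref{key} holds with $\kappa=6v\eta$. Equation~\eqref{step} then holds with
\[
\Gamma=O\Big(\sum_vv^{1-a}\min(1,v^2/\xi^2)\Big).
\]
This is $O(\xi^{-2})$ for $a>3$ and $O(\xi^{1-a})$ for $1<a<3$. Choosing $\xi$ so that $\Gamma\le\epsilon/e^2$, and iterating from $s_0=1$, completes the proof.
\end{proof}

The magnon dispersion of a long-range ferromagnet becomes quadratic at $a=2$, which might suggest that Eq.~\eqref{GH} holds for all $a>2$. It does not. Many weak long-range terms can act together on a cloud of excitations, and this makes the larger thresholds in Theorem~\ref{thm:main} necessary.

\begin{theorem}\label{thm:tight}
In each case below there is a sequence of frustration-free Hamiltonians with $k=4$, tail exponent $a$, and gap at least $\epsilon$, together with ground states and two-site observables of unit norm at distances $R\to\infty$.

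(i) On the square lattice, for $a<4$, we have $\epsilon\to0$, $\Cor(A,B)\ge1/16$, and $R=\Omega\big([\epsilon^2\log^5(1/\epsilon)]^{-1/a}\big)$.

(ii) On a chain, for $a<3$, we have $\epsilon\to0$, $\Cor(A,B)\ge1/4$, and $R=\Omega(\epsilon^{-3/(2a)})$.

(iii) On a chain, for $a<1$, we have $\epsilon=\Omega(1)$ and $\Cor(A,B)\ge e^{-O(R^a)}$.
\end{theorem}

Consider bounds of the form $Ce^{-R/\xi}$ with $C$ independent of $\epsilon$. By (i), the value $\xi=O(\epsilon^{-2/a})$ is optimal up to logarithms for $2<a<4$, and Eq.~\eqref{GH} fails for every $a<4$. By (ii) and (iii), both thresholds for chains are sharp.

The construction uses weighted Feynman--Kitaev clocks \cite{KSV02, CLN18}, with one clock variable per site as in Ref.~\cite{BT14}. The gap estimate in (i) adapts the canonical path method for trees \cite{BKMP05}.

\begin{proof}---Let $T$ be a tree made of lattice edges, with at most two children per site. Its root $o$ has a single child $o'$, and $m$ of its sites are marked. A \textit{clock state} is a function $h:T\to\{0,\ldots,M\}$ that has $h_o=M$ and does not increase from parent to child. A site $x$ is \textit{lit} if $h_x>0$.

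Let $\pi$ be a strictly positive distribution on clock states that is a product of factors, one for each edge of $T$. Define $\mathcal E=\sum_{x\ne o}\mathcal E_x$ by
\[
\mathcal E_x(F)=\sum_{h,h'}\min(\pi(h),\pi(h'))\,|F(h)-F(h')|^2,
\]
where the sum is over clock states such that $h'$ arises from $h$ by lowering $h_x$ by one. Suppose that $\gamma\le1$ satisfies
\begin{equation}\label{poincare}
\gamma\Var_\pi F\le\mathcal E(F)\quad\text{for all }F.
\end{equation}
Let $q_0$ be the probability that only $o$ is lit, and $q$ the probability that at least $3m/4$ marked sites are lit.

Give each site the basis states $|0\rangle$ and $|j,\pm\rangle$ for $1\le j\le M$, keeping only $|M,\pm\rangle$ at the root. An edge is \textit{legal} if the child's height is at most the parent's and a lit child has the same sign as its parent. A configuration with all edges legal is then a clock state together with one sign $\sigma$.

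For each edge, include the projector onto its illegal states. For each $x\ne o$, include the term $\sum|\chi\rangle\langle\chi|$ on $x$ and its neighbors, where
\[
|\chi\rangle=\sqrt{\min(1,\theta)}\,|h\rangle-\sqrt{\min(1,1/\theta)}\,|h'\rangle.
\]
The sum runs over pairs of local configurations, signs included, that differ by lowering $h_x$ by one and in which all edges at $x$ are legal. The ratio $\theta=\pi(h')/\pi(h)$ depends only on these sites.

This term has norm at most $4$ and does not change which edges are legal. On legal configurations it conserves $\sigma$, and its expectation in $\sum_h\sqrt{\pi(h)}F(h)|h,\sigma\rangle$ is $\mathcal E_x(F)$. For each $\sigma$ the ground state is therefore $|\omega\rangle=\sum_h\sqrt{\pi(h)}|h\rangle$, with gap at least $\gamma$.

Now take two copies of this system, translated by $L=\lfloor(m/2\gamma)^{1/a}\rfloor$ along a lattice axis. In the examples below, $L$ exceeds the width of $T$ for large $m$. Couple each marked site to its translate by $L^{-a}$ times the projector onto both being lit with opposite signs. After multiplication by a constant, the resulting Hamiltonian satisfies Eq.~\eqref{tail}.

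Before this rescaling, the illegal subspace has energy at least $1$. The legal sectors with $\sigma=\sigma'$ have ground state $|\omega,\omega\rangle$ and gap at least $\gamma$. For $\sigma=-\sigma'$, let $\Pi$ project onto the event that each copy has at least $3m/4$ marked sites lit. On this event at least $m/2$ couplings are violated. Since $\langle\omega,\omega|\Pi|\omega,\omega\rangle=q^2$, in these sectors
\[
H\ge\gamma\big(1-|\omega,\omega\rangle\langle\omega,\omega|+\Pi\big)\ge\gamma\big(1-\sqrt{1-q^2}\big)\ge\frac{\gamma q^2}2.
\]

Choose the ground state $|\psi\rangle=|\omega,\omega\rangle(|{++}\rangle+|{--}\rangle)/\sqrt2$. Let $A$ project $o'$ onto $|0\rangle$ and flip the sign at $o$, and let $B$ be its translate. Then $B|\psi\rangle$ has $\sigma=-\sigma'$, so $GB|\psi\rangle=0$, while $\langle\psi|AB|\psi\rangle=q_0^2$. We have obtained
\begin{equation}\label{gadget}
\epsilon=\Theta(\gamma q^2),\quad R=\Theta\big((m/\gamma)^{1/a}\big),\quad\Cor(A,B)=q_0^2.
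\end{equation}

It remains to choose the clocks. We will use the following inequality for a distribution $\mu(j)\propto\lambda^j$ with $0<\lambda<1$, on $j=0,1,\ldots$, finite or infinite:
\begin{equation}\label{hardy}
\Var_\mu F\le\frac1{(1-\sqrt\lambda)^2}\sum_{j\ge1}\mu(j)|F(j)-F(j-1)|^2.
\end{equation}
It follows from Young's inequality, because $\sqrt{\mu(j)}\,[F(j)-F(0)]$ is the convolution of $\lambda^{j/2}$ with $\sqrt{\mu(j)}\,[F(j)-F(j-1)]$.

For (ii) and (iii), let $T$ be a path with $m$ marked sites after $o$, and let $M=1$. A clock state is then the number $j\in\{0,\ldots,m\}$ of lit marked sites, and any positive distribution of $j$ has the required product form.

For (ii), take $\pi(0)=1/2$ and $\pi(j)=1/(2m)$ for $j\ge1$. Then $q_0=1/2$ and $q\ge1/8$. The Cauchy--Schwarz inequality gives $|F(j)-F(0)|^2\le2m^2\mathcal E(F)$, so we may take $\gamma=m^{-2}$.

For (iii), take $\pi(j)\propto4^j$. Then $q\ge3/4$ and $q_0\ge4^{-m-1}$. Applying Eq.~\eqref{hardy} to $m-j$ gives $\gamma=1/4$. Both claims now follow from Eq.~\eqref{gadget}.

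For (i), let $m=4^w$ with $w\ge2$, and draw the complete binary tree of depth $2w$ in the standard H-tree layout. Its $2^j$ edges at depth $j$ are straight \textit{wires} of length $\ell_j=2^{w-\lceil j/2\rceil}$, horizontal for odd $j$ and vertical for even $j$. The drawing has width less than $2\sqrt m$. Let $o'$ be its center and $o$ the free site just below, and mark the $m$ leaves. We regard a wire as the $\ell_j$ sites after its starting point. Write $\ell(y)$ for the length of the wire containing $y$, with $\ell(o')=1$. Then
\begin{equation}\label{wires}
\sum_{y\ne o}\ell(y)=1+\sum_{j=1}^{2w}2^j\ell_j^2\le1+2wm.
\end{equation}

Set $M=32w^2$. Take independent random variables $\zeta_x$ with $\Pr(\zeta_x=j)=(1-\lambda_x)\lambda_x^j$ for $j\ge0$, where
\[
\lambda_x=\begin{cases}
1-1/M, & x=o',\\
1-1/w, & x\text{ is the first site of a wire},\\
1/\ell(x), & \text{otherwise}.
\end{cases}
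\]
Let $\pi$ be the law of the clock state $h(\zeta)$ defined by $h_x=\max(0,h_{\mathrm{parent}(x)}-\zeta_x)$.

We have $q_0=(1-1/M)^M\ge1/4$ and $\Pr(\zeta_{o'}<M/2)>1/3$. The remaining $\zeta_x$ on the path to a leaf have total mean at most $2w^2=M/16$, so their sum reaches $M/2$ with probability at most $1/8$. By Markov's inequality again, with probability at least $1/2$ this happens for no more than a quarter of the leaves. Hence $q\ge1/6$.

To establish Eq.~\eqref{poincare}, regard $F$ as a function of $\zeta$. The Efron--Stein inequality bounds the variance of a function of independent variables by the sum of its mean variances in each variable. Together with Eq.~\eqref{hardy} it gives
\begin{equation}\label{ES}
\Var_\pi F\le\sum_x\beta_x\,\mathbb E|F(\zeta+e_x)-F(\zeta)|^2,
\end{equation}
where $e_x$ is the unit vector at $x$ and $\beta_x=4\lambda_x/(1-\lambda_x)^2$. Along any path from the root, the $\beta_x$ sum to at most $4M^2+2w(4w^2+16)=O(w^4)$.

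Raising $\zeta_x$ by one lowers every positive height in the subtree $T_x$ by one. Carry out this change one site at a time in depth-first order, treating children before their parent. At every stage the treated sites form complete subtrees. If $P$ is the set of their roots, the current clock state is $h(\zeta+\sum_{z\in P}e_z)$. The law of this state is at most $\pi$ times $\prod_{z\in P}\lambda_z^{-1}$.

Just before or just after a site $y$ is treated, $P$ consists of the children of $y$ or of $y$ itself, together with at most one first site for each branch point above $y$. Consequently
\[
\prod_{z\in P}\lambda_z^{-1}\le(1-1/w)^{-2w-2}\,\ell(y)\le64\,\ell(y).
\]
The step at $y$ therefore goes from a given $h$ to a given $h'\ne h$ with probability at most $64\,\ell(y)\min(\pi(h),\pi(h'))$. The mean square change of $F$ in this step is at most $64\,\ell(y)\mathcal E_y(F)$. The Cauchy--Schwarz inequality with weights $\ell(y)$, followed by Eq.~\eqref{wires}, gives
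\[
\mathbb E|F(\zeta+e_x)-F(\zeta)|^2\le64(1+2wm)\sum_{y\in T_x}\mathcal E_y(F).
\]
Inserting this into Eq.~\eqref{ES}, we find $\Var_\pi F=O(w^5m)\,\mathcal E(F)$. We may thus take $\gamma=\Theta(1/(w^5m))$, and Eq.~\eqref{gadget} yields (i).
\end{proof}

\emph{Remark.---}The thresholds remain sharp if every coupling must individually be $O(d(x,y)^{-\alpha})$. Couple each marked site to every marked site of the other copy, with strength $L^{-\alpha}$. The event $\Pi$ then violates at least $m^2/2$ couplings, so we may take $L=\Theta((m^2/\gamma)^{1/\alpha})$. This makes Eq.~\eqref{GH} fail for $\alpha<6$ on the square lattice and for $\alpha<4$ on a chain. It also makes exponential decay fail for $\alpha<2$ on a chain.

Some questions are left open. Examples (ii) and (iii) use qutrits, but example (i) has local dimension $O(\log^2(1/\epsilon))$, and we have not reduced this to a constant. We have not determined the optimal power of $\epsilon$ on chains with $1<a<3$. For $a<2$, example (i) shows that $\epsilon R^{a/2}$ is the correct scale for the onset of decay, up to logarithms. We do not know whether the stretched exponential is also optimal at fixed gap.

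\end{document}
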